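\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\ub}{\overline{u}}
\newcommand{\fb}{\overline{f}}
\newcommand{\eps}{\epsilon}
\newcommand{\prt}{\partial}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Frequencies and vanishing viscosity]{On the frequencies that decide the vanishing viscosity limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kelliher proved that in a disk the vanishing viscosity limit is decided by the Stokes modes with frequencies between $L \ll 1/\nu$ and $M \gg 1/\nu$, observed in Kato's layer of width $c\nu$. We prove that in every bounded planar $C^2$ domain it is decided by any band of frequencies that comes within a bounded factor of $1/\nu$ and has $M/L \to \infty$. Thus either cutoff may be an arbitrary fixed multiple of $1/\nu$. It suffices to observe the normal component of the velocity in that band. In particular, the conditions of Temam and Wang, previously known for layers much wider than $\nu$, are valid in Kato's layer. In higher dimensions we show that the upper cutoff may be any fixed multiple of $1/\nu$. Bands with $M/L$ bounded remain undecided.
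\end{abstract}

\maketitle

\section{Introduction}

\noindent It is not known whether solutions $u$ of the Navier-Stokes equations with no-slip boundary conditions approach a smooth solution of the Euler equations, in the energy norm, as the viscosity $\nu$ tends to zero. Convergence holds under assumptions of analyticity or symmetry (see the survey \cite{MM}), while numerical experiments in the plane point in both directions (see \cite{CB} and its references).

For general data there are instead criteria. Kato \cite{Kato} proved that convergence is equivalent to
\[
 \nu \int_0^T \norm{\nabla u}_{L^2(\Gamma_{c\nu})}^2 \, dt \to 0,
\]
where $\Gamma_{c\nu}$ is the layer of width $c\nu$ along the boundary. Kelliher \cite{K07} showed that $\nabla u$ can be replaced by the vorticity or by $u/\nu$. Temam and Wang \cite{TW, W} needed only tangential derivatives, at the price of a layer whose width $\delta$ satisfies $\delta/\nu \to \infty$; see also \cite{K23}. Later criteria involve the wall stress \cite{BT}, one-sided bounds on the vorticity \cite{CKV}, or equicontinuity at the wall \cite{CEIV}. Vasseur and Yang \cite{VY} bounded the size of a possible failure of convergence.

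The work closest to ours is \cite{K09}, where Kelliher localized these conditions in frequency. Using the Bessel function form of the Stokes eigenfunctions of a disk, he showed that only the modes with frequencies between $L(\nu)$ and $M(\nu)$ matter, provided that $\nu L \to 0$ and $\nu M \to \infty$. He expected a similar statement in other domains and dimensions. Cheng and Wang \cite{CW} have a related result for approximations with truncated tangential frequencies.

Our main result, Theorem~\ref{T:Main}, holds in every bounded $C^2$ domain and so confirms this expectation. That part is elementary (Lemma~\ref{L:LowHigh}). The substance of the theorem lies in three further improvements.
\begin{enumerate}
\item In every dimension, the upper cutoff can be lowered to $b/\nu$, with $b > 0$ as small as we like.
\item In the plane, the lower cutoff can instead be raised to $a/\nu$, with $a$ as large as we like.
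\item In the plane, it is enough to observe the normal velocity, in any shell $c'\nu < \operatorname{dist}(x, \Gamma) < c\nu$. Consequently the Temam-Wang conditions are valid in Kato's layer. To our knowledge this is new even with no frequency cutoff.
\end{enumerate}
Neither cutoff in the velocity condition can be moved further without settling the convergence problem itself (Proposition~\ref{P:Sharp}). We have not been able to make improvements (1) and (2) at the same time.

Improvement (1) combines Kato's energy argument with unique continuation for sums of eigenfunctions. For (2) and (3) we magnify the flow by the factor $1/\nu$ about well-chosen points of the boundary. If convergence fails, this produces a solution in the half-plane, defined for all time, whose time averages near the wall do not decay. A Liouville theorem then rules it out.

Several of the tools are borrowed. Rescaling at the wall, combined with a covering argument, is used in \cite{VY}. Adding a variable to turn a sum of eigenfunctions into a harmonic function is a device found in \cite{JL}. Examining the interaction of the highest frequencies is the idea behind the classification of Euler flows with finitely many Fourier modes in \cite{EHS, KY}. Our proof of analyticity uses Angenent's parameter trick \cite{An}.

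Regarding notation, $\norm{\cdot}$ and $(\cdot,\cdot)$ are the norm and inner product of $L^2(\Omega)$, and $\norm{\cdot}_S$ is the norm of $L^2(S)$. Constants $C$ may change from line to line but never depend on $\nu$. Limits are taken as $\nu \to 0$, possibly along a sequence. Results in \cite{K09} are numbered as in its arXiv version.

\section{Definitions and conditions of Kato type}

\noindent Let $\Omega$ be a bounded domain in $\R^d$, $d \ge 2$, with $C^2$ boundary $\Gamma$. Let $\rho$ be the distance to $\Gamma$ and $\Gamma_\delta = \{x \in \Omega : \rho(x) < \delta\}$. Near $\Gamma$ the function $\rho$ is $C^2$, and $\n = -\nabla\rho$ extends the outward normal. There we put
\[
 w_\n = w \cdot \n, \qquad w_\tau = w - w_\n \n, \qquad \nabla_\tau = (I - \n \otimes \n)\nabla .
\]
The vorticity $\omega(w)$ is $\nabla w - (\nabla w)^T$, identified with the scalar curl when $d = 2$. The spaces $H$ and $V$ are the closures in $L^2$ and $H^1$ of the divergence-free fields in $C_c^\infty(\Omega)$.

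Fix $T > 0$ and a solution $\ub \in C^1([0,T] \times \overline\Omega)$ of the Euler equations
\[
 \prt_t \ub + \ub \cdot \nabla \ub + \nabla \overline p = \fb, \qquad \dv \ub = 0, \qquad \ub \cdot \n = 0 \text{ on } \Gamma,
\]
with $\fb \in L^1(0,T;L^2)$.

\begin{definition}
A \emph{Leray-Hopf solution} with viscosity $\nu$ and force $f$ is a field $u \in L^2(0,T;V)$, weakly continuous from $[0,T]$ to $H$, such that for all $t \in [0,T]$,
\begin{gather}
 (u,\varphi)\big|_0^t = \int_0^t \big[(u, \prt_t\varphi + u \cdot \nabla\varphi) - \nu(\nabla u, \nabla\varphi) + (f,\varphi)\big], \label{e:Weak}\\
 \tfrac12\norm{u(t)}^2 + \nu\int_0^t \norm{\nabla u}^2 \le \tfrac12\norm{u(0)}^2 + \int_0^t (f,u). \label{e:EI}
\end{gather}
Here $\varphi$ is any divergence-free Lipschitz field on $[0,T] \times \overline\Omega$ that vanishes on $\Gamma$. (By density, smooth compactly supported fields give the same notion.)
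\end{definition}

Throughout, $u = u_\nu$ is a family of Leray-Hopf solutions with $u(0) \to \ub(0)$ in $L^2$ and $f \to \fb$ in $L^1(0,T;L^2)$. By \eqref{e:EI},
\begin{equation}\label{e:Energy}
 \sup_{t \le T} \norm{u(t)}^2 + \nu\int_0^T \norm{\nabla u}^2 \le C.
\end{equation}

\begin{definition}
By the \emph{vanishing viscosity limit} we mean the statement
\begin{equation}\label{e:VV}
 \sup_{0 \le t \le T}\norm{u(t) - \ub(t)} \to 0. \tag{VV}
\end{equation}
\end{definition}

Fix $0 \le c' < c$. For a family $v = v_\nu$ in $L^2(0,T;V)$ we consider six conditions:
\begin{align}
 \nu\int_0^T \norm{\omega(v)}_{\Gamma_{c\nu}}^2 \, dt &\to 0, \tag{K1}\label{K1}\\
 \nu\int_0^T \norm{\nabla v}_{\Gamma_{c\nu}}^2 \, dt &\to 0, \tag{K2}\label{K2}\\
 \frac1\nu\int_0^T \norm{v}_{\Gamma_{c\nu}}^2 \, dt &\to 0, \tag{K3}\label{K3}\\
 \nu\int_0^T \norm{\nabla_\tau v_\tau}_{\Gamma_{c\nu}}^2 \, dt &\to 0, \tag{K4}\label{K4}\\
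 \nu\int_0^T \norm{\nabla_\tau v_\n}_{\Gamma_{c\nu}}^2 \, dt &\to 0, \tag{K5}\label{K5}\\
 \frac1\nu\int_0^T \norm{v_\n}_{\Gamma_{c\nu} \setminus \Gamma_{c'\nu}}^2 \, dt &\to 0. \tag{K6}\label{K6}
\end{align}
Let $\lambda_j$ be the eigenvalues of the Stokes operator $A$. We write $w^N$ for the projection of $w$ onto the span $E_N$ of the eigenfunctions with $\lambda_j \le N^2$. Thus $w^0 = 0$ and $w^\infty = w$.

The following theorem collects earlier results for comparison. We will not use it.

\begin{theorem}[\cite{Kato, K07, TW, W, K09}]
Let $\ub$ be sufficiently regular. With $v = u$, each of \eqref{K1}--\eqref{K3} is equivalent to \eqref{e:VV}. So are \eqref{K4} and \eqref{K5} if $c\nu$ is replaced by a width $\delta \to 0$ with $\delta/\nu \to \infty$. If $\Omega$ is a disk, $\nu L \to 0$, and $\nu M \to \infty$, then \eqref{e:VV} is equivalent to \eqref{K1} with $v = u - u^L$, and to each of \eqref{K2} and \eqref{K3} with $v = u^M - u^L$.
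\end{theorem}

Our main result is the following.

\begin{theorem}\label{T:Main}
Let $L$ and $M$ be functions of $\nu$ with $0 \le L \le M \le \infty$ and
\begin{equation}\label{e:LM}
 \limsup \nu L < \infty, \qquad \liminf \nu M > 0, \qquad L/M \to 0,
\end{equation}
and let $v = u^M - u^L$.
\begin{enumerate}
\item[(i)] If $d = 2$, each of \eqref{K1}--\eqref{K6} is equivalent to \eqref{e:VV}.
\item[(ii)] If $d \ge 3$ and $\nu L \to 0$, each of \eqref{K1}--\eqref{K3} is equivalent to \eqref{e:VV}. So is each of \eqref{K4}--\eqref{K6}, provided that $\nu M$ is bounded.
\end{enumerate}
\end{theorem}

The choice $L = 0$, $M = \infty$ in (i) gives the Temam-Wang conditions in Kato's layer. The proof also shows that $\Gamma_{c\nu}$ may be replaced by $\Omega$ in \eqref{K1}--\eqref{K3}, in the case of \eqref{K3} only as a sufficient condition.

\begin{remark}
In \cite{K09} the truncation keeps the modes of the disk whose radial and angular indices are both at most $N$. By \cite[Lemma A.3]{K09} these include all modes with $\lambda_j \le N^2/C$ and none with $\lambda_j > CN^2$. Our proof uses nothing more about the truncation, so Theorem~\ref{T:Main} holds for that one too. The conditions of \cite{K09} that truncate only the angular index are improved in Section~\ref{S:Disk}.
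\end{remark}

\section{The Stokes operator near the boundary}

\noindent We use the following standard facts (see \cite[Section III.2]{So}). The eigenfunctions of $A$ are orthogonal in $H$ and in $V$, and $\norm{w}_{H^2} \le C\norm{Aw}$ on $D(A) = V \cap H^2$. Since $Aw + \Delta w$ is a gradient, $\omega(Aw) = -\Delta\omega(w)$ in $\Omega$. For $w \in V$, $g \in H^1(\Omega)$, and small $\delta$, we have the Poincar\'e, Hardy, and trace inequalities
\begin{equation}\label{e:PH}
 \norm{w}_{\Gamma_\delta} \le C\delta\norm{\nabla w}_{\Gamma_\delta}, \quad
 \norm{w/\rho} \le C\norm{\nabla w}, \quad
 \norm{g}_{\Gamma_\delta}^2 \le C\delta\norm{g}\,\norm{g}_{H^1}.
\end{equation}
Elements of $V$ are extended by zero to $\R^d$.

\begin{lemma}\label{L:LowHigh}
For each $K > 0$ and all small $\nu$,
\begin{gather}
 \nu\int_0^T \norm{\nabla u^L}_{\Gamma_{K\nu}}^2 + \frac1\nu\int_0^T \norm{u^L}_{\Gamma_{K\nu}}^2 \le C_K\,\nu L, \label{e:Low}\\
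 \frac1\nu\int_0^T \norm{u - u^M}^2 \le \frac{C}{(\nu M)^2}. \label{e:High}
\end{gather}
\end{lemma}
\begin{proof}
We have $\norm{\nabla u^L}_{H^1} \le C\norm{Au^L} \le CL\norm{\nabla u}$, so \eqref{e:PH} gives $\norm{\nabla u^L}^2_{\Gamma_\delta} \le C\delta L\norm{\nabla u}^2$. Then \eqref{e:Low} follows from \eqref{e:Energy} and Poincar\'e's inequality. The bound \eqref{e:High}, already noted in \cite{K09}, follows from $\norm{u - u^M} \le M^{-1}\norm{\nabla u}$.
\end{proof}

The next lemma expresses the mechanism behind the conditions of \cite{TW, W}.

\begin{lemma}\label{L:Normal}
For $w \in V$ and small $\delta$,
\begin{gather*}
 \norm{w_\n}_{\Gamma_\delta} \le C\delta\norm{\nabla_\tau w_\tau}_{\Gamma_\delta} + C\delta^2\norm{\nabla w}, \\
 \norm{w_\n}_{\Gamma_\delta}^2 \le C\delta^2\norm{\nabla w}\,\norm{\nabla_\tau w_\n}_{\Gamma_\delta}.
\end{gather*}
\end{lemma}
\begin{proof}
We have $0 = \dv w = \n\cdot\nabla w_\n + \operatorname{tr}\nabla_\tau w_\tau + w_\n\dv\n$. Integrating along normal segments and using \eqref{e:PH} gives the first inequality.

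For the second, let $g(x) = \int_0^{\delta - \rho(x)} w_\n(x - s\n(x))\,ds$ on $\Gamma_\delta$, and $g = 0$ on the rest of $\Omega$. Then $g \in H^1(\Omega)$. On $\Gamma_\delta$ we have $\n\cdot\nabla g = w_\n$, and normal coordinates show that $\norm{\nabla_\tau g}_{\Gamma_\delta} \le C\delta\norm{\nabla_\tau w_\n}_{\Gamma_\delta}$. Since $(w,\nabla g) = 0$, we get $\norm{w_\n}^2_{\Gamma_\delta} \le \norm{w_\tau}_{\Gamma_\delta}\norm{\nabla_\tau g}_{\Gamma_\delta}$. Now apply \eqref{e:PH}.
\end{proof}

To \emph{magnify} a field $w$ at $x_0 \in \Gamma$, choose a rotation $O$ with $Oe_d = -\n(x_0)$ and form $O^{-1}w(x_0 + \nu O\xi)$. As $\nu \to 0$ the magnified domain tends to $\{\xi_d > 0\}$, with $\rho/\nu \to \xi_d$ and $O^{-1}\n \to -e_d$. The convergence is uniform in $x_0$ and on bounded sets of $\xi$. To pass from balls to layers we use that, for fixed $r$, small $\nu$, and $x \in \Omega$,
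\begin{equation}\label{e:Avg}
 C_r^{-1}\,\mathbf 1_{\Gamma_{r\nu/2}}(x) \le \nu^{1-d}\int_\Gamma \mathbf 1_{B(x_0,r\nu)}(x)\,dx_0 \le C_r\,\mathbf 1_{\Gamma_{r\nu}}(x).
\end{equation}
For $w \in E_{b/\nu}$ we have $\norm{\nabla(\nu^2A)^jw} \le b^{2j}\norm{\nabla w}$, so the density
\begin{equation}\label{e:Density}
 e_b(w) = \sum_{j \ge 0}(2b)^{-4j}\,|\nabla(\nu^2A)^jw|^2
 \quad\text{satisfies}\quad \int_\Omega e_b(w) \le 2\norm{\nabla w}^2 .
\end{equation}

\begin{lemma}\label{L:UC}
Given $\eps, b > 0$ and $K \ge c$, there is a constant $C$ such that for all small $\nu$,
\begin{align*}
 \text{\rm(a)}\quad & \nu^{-2}\norm{w}_{\Gamma_{c\nu/2}}^2 \le \eps\norm{\nabla w}^2 + C\norm{\omega(w)}_{\Gamma_{c\nu}}^2 && \text{for } w \in V,\\
 \text{\rm(b)}\quad & \nu^{-2}\norm{w_\n}_{\Gamma_{K\nu}}^2 \le \eps\norm{\nabla w}^2 + C\nu^{-2}\norm{w_\n}_{\Gamma_{c\nu}\setminus\Gamma_{c'\nu}}^2 && \text{for } w \in E_{b/\nu}.
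\end{align*}
\end{lemma}
\begin{proof}
(a) By \eqref{e:Avg} it is enough to prove, for every $\eps$ and uniformly in $x_0 \in \Gamma$, that
\[
 \nu^{-2}\norm{w}_B^2 \le \eps\norm{\nabla w}_B^2 + C\norm{\omega(w)}_B^2, \qquad B = B(x_0,c\nu).
\]
If this fails, magnifying and normalizing the counterexamples gives a sequence, with $\nu \to 0$, that is bounded in $H^1(B_c)$, has norm $1$ in $L^2(B_c)$, and has vorticity tending to $0$ in $L^2(B_c)$. A subsequence converges in $L^2(B_c)$. The limit has norm $1$, is divergence free and curl free, hence harmonic, and vanishes for $\xi_d < 0$. This is impossible.

(b) By \eqref{e:Avg} and \eqref{e:Density} it is enough to prove that
\[
 \nu^{-2}\norm{w_\n}_{B(x_0,2K\nu)}^2 \le \eps\int_{B(x_0,2K\nu)}e_b(w) + C\nu^{-2}\norm{w_\n}^2_{B(x_0,c\nu)\setminus\Gamma_{c'\nu}}.
\]
Suppose not. Magnify the counterexamples and normalize them so that the normal component has norm $1$ in $L^2(B_{2K})$. For each $j$ the magnifications of $(\nu^2A)^jw$ are then bounded in $H^1(B_{2K})$, since their gradients are bounded and they vanish on a fixed ball. Along a subsequence they converge, weakly in $H^1$ and strongly in $L^2$, to fields $W^{(j)}$. The last component of $W = W^{(0)}$ has norm $1$ and vanishes on $B_c \cap \{\xi_d > c'\}$ and for $\xi_d < 0$.

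In the upper half of $B_{2K}$ the vorticities $\omega_j = \omega(W^{(j)})$ satisfy $\omega_{j+1} = -\Delta\omega_j$, and $\norm{\omega_j}_{B_{2K}} \le C(2b)^{2j}$. So $\sum_j s^{2j}\omega_j(\xi)/(2j)!$ converges in $L^2_{loc}$ to a harmonic function of $(\xi,s)$, and $\omega_0$ is real analytic in the half-ball. As $\Delta W$ is a combination of first derivatives of $\omega_0$, the field $W$ is analytic there too. Its last component therefore vanishes identically, a contradiction.
\end{proof}

\begin{cor}\label{C:Chain}
Suppose that $\nu\int_0^T\norm{\nabla v}^2$ is bounded. Then each of \eqref{K1}--\eqref{K3} implies \eqref{K3} with $c/2$ in place of $c$, and each of \eqref{K1}--\eqref{K5} implies \eqref{K6} with $(0,c/2)$ in place of $(c',c)$. Also, \eqref{K2} implies the other five conditions.
\end{cor}
\begin{proof}
Combine Lemma~\ref{L:UC}(a), in which $\eps$ is arbitrary, with Lemma~\ref{L:Normal} and \eqref{e:PH}. For the last claim note that $|\nabla_\tau v_\tau| + |\nabla_\tau v_\n| \le C(|\nabla v| + |v|)$.
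\end{proof}

\section{Band-limited flows in the half-plane}\label{S:HalfPlane}

\noindent In this section we study the fields that arise as limits of magnifications of $u$ and $u^L$ when $d = 2$. We write $\xi = (x,y)$ and $Q_r = (-r,r) \times B_r$. Fix an even nonnegative $\phi \in C_c^\infty(-1,1)$ with integral $1$, and put $\phi_R(t) = R^{-1}\phi(t/R)$.

\begin{definition}
A divergence-free field $W \in L^2_{loc}(\R;H^1_{loc}(\R^2))$ is \emph{$\Lambda$-admissible} if it vanishes for $y < 0$ and
\[
 \int_{Q_r}|\nabla W|^2 \le \Lambda r^2 \quad\text{for all } r > 0.
\]
It is \emph{band-limited} if for some $\Lambda$ and $\mu$ there are $\Lambda\mu^{2j}$-admissible fields $W^{(j)}$, $j \ge 0$, with $W^{(0)} = W$ and $\omega(W^{(j+1)}) = -\Delta\omega(W^{(j)})$ for $y > 0$.
\end{definition}

The \emph{stream function} of an admissible field is the $\psi \in L^2_{loc}(\R;H^2_{loc}(\R^2))$ that vanishes for $y < 0$ and satisfies $W = \nabla^\perp\psi = (-\psi_y,\psi_x)$.

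\begin{theorem}\label{T:Liouville}
Let $U$ be $\Lambda$-admissible, and suppose that $\omega = \omega(U)$ satisfies
\begin{equation}\label{e:Vort}
 \prt_t\omega + \dv(U\omega) = \Delta\omega
\end{equation}
in the sense of distributions for $y > 0$. Suppose that $U_2 = W_2$ for $c' < y < c$, where $W$ is band-limited. Then $U = (U_1(t,y),0)$, and for $R \ge 4$,
\begin{equation}\label{e:Decay}
 \int_{B_1}\Big|\int_\R\phi_R(t)\,U(t,\xi)\,dt\Big|\,d\xi \le C_0\Lambda^{1/2}R^{-1/4},
\end{equation}
where $C_0$ depends only on $\phi$.
\end{theorem}

We first prove two lemmas.

\begin{lemma}\label{L:Type}
Let $\psi$ be the stream function of a band-limited field. There are $\kappa > 0$ and $h \in L^2_{loc}(\R)$ such that for almost every $t$,
\begin{equation}\label{e:Type}
 |\prt_\xi^\alpha\psi(t,\xi)| \le h(t)\,\kappa^{|\alpha|}(1 + |\xi|)^4 \quad\text{for all } \alpha \text{ and all } y > 0.
\end{equation}
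\end{lemma}
\begin{proof}
Let $m = (1 + |\xi|^2)^{-4}$, let $\norm{\cdot}_m$ be the norm of $L^2(m\,d\xi)$, and let $H^2_m$ be the corresponding Sobolev space. Let $\psi_j$ be the stream function of $W^{(j)}$. By Poincar\'e's inequality, $\psi_j$ and its spatial derivatives up to order two have squared $L^2(Q_r)$ norms at most $C\Lambda\mu^{2j}r^6$ for $r \ge 1$. Hence
\[
 h_0(t)^2 = \sum_j(2\mu)^{-2j}\norm{\psi_j(t)}_{H^2_m}^2
\]
is locally integrable. Fix $t$ for which it is finite and for which $\Delta^2\psi_j = -\Delta\psi_{j+1}$ in $\{y > 0\}$ for all $j$.

Suppose that $g, \tilde g \in H^2_m$ vanish for $y < 0$ and that $\Delta^2g = -\Delta\tilde g$ for $y > 0$. We may test this equation with $mg$, because $g$ and $\nabla g$ vanish on $\{y = 0\}$ and $|\nabla m| + |\nabla^2m| \le Cm$. This gives
\[
 \norm{\nabla^2g}_m^2 \le C\big(\norm{\nabla^2g}_m + \norm{\tilde g}_m\big)\big(\norm{\nabla g}_m + \norm{g}_m\big) + C\norm{\tilde g}_m\norm{\nabla^2g}_m .
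\]
Integration by parts gives $\norm{\nabla g}_m^2 \le C\norm{g}_m(\norm{\nabla^2g}_m + \norm{g}_m)$. Therefore
\[
 \norm{\nabla^2g}_m \le C\big(\norm{g}_m + \norm{\tilde g}_m\big).
\]
Apply this to $g = \prt_x^{2i}\psi_j$ and $\tilde g = \prt_x^{2i}\psi_{j+1}$, after mollifying in $x$. By induction on $i$, and then removing the mollification,
\[
 \norm{\prt_x^{2i}\psi_j}_m + \norm{\prt_x^{2i}\Delta\psi_j}_m \le h_0(t)\,C^{i+j+1}.
\]
For $y > 0$ and $\omega_j = \Delta\psi_j$ we have $\prt_y^2\omega_j = -\prt_x^2\omega_j - \omega_{j+1}$ and $\prt_y^2\psi = \omega_0 - \prt_x^2\psi$. Iterating these identities bounds $\prt_x^{2i}\prt_y^{2l}\psi$ in $L^2(\{y > 0\}, m\,d\xi)$ by $h_0(t)C^{i+l+1}$. Interpolation and the Sobolev inequality on unit squares now give \eqref{e:Type}.
\end{proof}

For a real tempered function $g$ on $\R$ whose Fourier transform has compact support, let $k(g) = \sup\operatorname{supp}\widehat g$, with $k(0) = -\infty$. The support is symmetric, so it lies in $[-k(g),k(g)]$. We have $k(g') \le k(g)$, with equality if $k(g) > 0$. The Titchmarsh-Lions theorem \cite[Theorem 4.3.3]{Ho} says that convex hulls of supports add under convolution of compactly supported distributions. Hence
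\begin{equation}\label{e:Titch}
 k(g_1g_2) = k(g_1) + k(g_2).
\end{equation}

A function $\psi(x,y)$ obeying bounds as in \eqref{e:Type}, with any power of $1 + |\xi|$, is the sum of its Taylor series $\sum g_n(x)y^n$ for $y \ge 0$. By the Paley-Wiener-Schwartz theorem \cite[Theorem 7.3.1]{Ho}, $k(g_n) \le \kappa$. The series converges in $\mathcal S'(\R)$, and the $g_n$ are limits in $\mathcal S'(\R)$ of difference quotients in $y$. So we may define
\[
 k(\psi) = \sup_{y > 0}k(\psi(\cdot,y)) = \sup_nk(g_n).
\]
The next lemma says that at a no-slip wall the interaction of the highest tangential frequencies cannot cancel.

\begin{lemma}\label{L:Double}
Let $\psi(x,y)$ be real and obey the bounds \eqref{e:Type}, with $\psi = \psi_y = 0$ at $y = 0$. Let $J = \nabla^\perp\psi\cdot\nabla\Delta\psi$. If $k(\psi) > 0$ then $k(J) \ge 2k(\psi)$.
\end{lemma}
\begin{proof}
Here $g_0 = g_1 = 0$. The coefficient of $y^{2n-3}$ in $J = \psi_x\Delta\psi_y - \psi_y\Delta\psi_x$ is
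\[
 \sum_{i+j = 2n}j(j-1)\big[(j-2)g_i'g_j - i\,g_ig_j'\big] + \sum_{i+j = 2n-2}\big[j\,g_i'g_j'' - i\,g_ig_j'''\big].
\]
For $\eps > 0$ let $\gamma = \max_i(k(g_i) - \eps i)$, and let $n$ be the least index at which the maximum is attained. Then $n \ge 2$ and $\gamma \to k(\psi)$ as $\eps \to 0$. Take $\eps$ so small that $\gamma > 0$.

We have $k(g_i) \le \gamma + \eps i$ for all $i$, with strict inequality for $i < n$. By \eqref{e:Titch}, every term above except the one with $i = j = n$ therefore has $k < 2\gamma + 2\eps n = 2k(g_n)$. The remaining term is $-n(n-1)(g_n^2)'$, for which $k = 2k(g_n)$. Thus $k(J) \ge 2k(g_n) \ge 2\gamma$. Let $\eps \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Liouville}]
For $\alpha \in C_c^\infty(\R)$, the function $\int\alpha(t)(U_2 - W_2)\,dt$ is real analytic in $\{y > 0\}$, by Lemma~\ref{L:Analytic} for $U$ and Lemma~\ref{L:Type} for $W$. It vanishes on a strip, so $U_2 = W_2$ everywhere. Both fields are divergence free, so
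\[
 U = W + (\sigma(t,y),0)
\]
for some $\sigma \in L^2_{loc}(\R;H^1_{loc}(\R))$. Let $\psi$ be the stream function of $W$ and $J = \nabla^\perp\psi\cdot\nabla\Delta\psi$. Then $\omega = \Delta\psi - \sigma_y$ and, by \eqref{e:Vort},
\begin{equation}\label{e:J}
 J = \Delta\omega - \prt_t\omega + \dv(\sigma_yW) - \prt_x(\sigma\omega) \quad\text{for } y > 0.
\end{equation}

Let $k_* \le \kappa$ be the least nonnegative number such that $k(\psi(t)) \le k_*$ for almost every $t$. The functions $\omega$, $\sigma_yW$, and $\sigma\omega$ have Fourier transforms in $x$ supported in $[-k_*,k_*]$. They and $J$ are bounded by a polynomial in $x$ times a locally integrable function of $(t,y)$. So we may test \eqref{e:J} with $\alpha(t)\beta(y)\varphi(x)$, where $\alpha \in C_c^\infty(\R)$, $\beta \in C_c^\infty(0,\infty)$, and $\widehat\varphi \in C_c^\infty(\R\setminus[-k_*,k_*])$. The right-hand side contributes nothing. Using countably many $\beta$ and $\varphi$, we conclude that $k(J(t)) \le k_*$ for almost every $t$. Lemma~\ref{L:Double} then gives $k(\psi(t)) \le k_*/2$ for almost every $t$. Hence $k_* = 0$.

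It follows that $\psi(t,\cdot,y)$ is a polynomial, and so are the entries of $\nabla^2\psi(t,\cdot,y)$. If one of these entries were nonconstant for a set of $(t,y)$ of positive measure, Fatou's lemma would give $\liminf_{r\to\infty}r^{-3}\int_{Q_r}|\nabla W|^2 > 0$, contradicting admissibility. So $\prt_y^2\psi_x = 0$. As $\psi_x$ and $\prt_y\psi_x$ vanish at $y = 0$, we get $\psi_x = 0$. Thus $U = (U_1(t,y),0)$.

Now $\omega = -\prt_yU_1$ solves $\prt_t\omega = \prt_y^2\omega$ for $y > 0$, and admissibility gives $\int_{-R}^R\int_0^{R/2}\omega^2\,dy\,dt \le \Lambda R$. Let $\overline\omega(y) = \int\phi_R\,\omega\,dt$, so that $\overline\omega'' = -\int\phi_R'\,\omega\,dt$. By the Cauchy-Schwarz inequality,
\[
 \norm{\overline\omega}_{(0,R/2)}^2 \le C\Lambda, \qquad \norm{\overline\omega''}_{(0,R/2)}^2 \le C\Lambda R^{-2}.
\]
With $\ell = R^{1/2} \le R/2$, the Sobolev inequality on $(0,\ell)$ gives
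\[
 \sup_{(0,\ell)}|\overline\omega|^2 \le C\big(\ell^{-1}\Lambda + \ell^3\Lambda R^{-2}\big) \le C\Lambda R^{-1/2}.
\]
Since $U_1$ vanishes at $y = 0$, this implies \eqref{e:Decay}.
\end{proof}

\section{Proof of Theorem~\ref{T:Main}}

\noindent We begin with Kato's energy argument \cite{Kato}, keeping track of the shape of the corrector. Call $\vartheta \in C_c^\infty(0,\infty)$ a \emph{profile} if $\int\vartheta\,ds = -1$ and $\int s\vartheta\,ds = 0$, and put $[\vartheta] = \sup_s s|\vartheta(s)|$. Averages of profiles are profiles, and so are the dilates $r^{-1}\vartheta(s/r)$. Fix a profile $\vartheta_0$ supported in $(1,2)$.

\begin{lemma}\label{L:Kato}
Let $\vartheta$ be a profile supported in $(0,K)$, and let
\[
 S(t) = \int_0^t\!\int_\Omega\vartheta(\rho/\nu)\,\ub\cdot(\nabla\rho\cdot\nabla u).
\]
Then, with $C$ independent of $\vartheta$ and $K$,
\begin{equation}\label{e:Kato}
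 \sup_t\norm{u - \ub}^2 \le C[\vartheta]\Big(\frac1\nu\int_0^T\norm{u_\n}_{\Gamma_{K\nu}}^2\Big)^{1/2} + C\sup_t|S(t)| + o(1).
\end{equation}
Moreover, uniformly in $t$ and for small $\nu$,
\begin{equation}\label{e:S}
 |S(t)| \le C\norm{\vartheta}_{L^2}, \qquad S(t) = -\frac1\nu\int_0^t\!\int_\Omega\vartheta'(\rho/\nu)\,\ub\cdot u + o(1).
\end{equation}
\end{lemma}
\begin{proof}
Near $\Gamma$ let $g^{ij} = \ub^i\prt_j\rho - \ub^j\prt_i\rho$, a skew-symmetric $C^1$ matrix. Smooth it by setting
\[
 \tilde g(t,x) = \int g(t,x + \rho(x)\xi)\,\chi(\xi)\,d\xi,
\]
where $\chi \in C_c^\infty(B_{1/2})$ has integral $1$. Then $|\tilde g - g| \le C\rho$ and the first derivatives of $\tilde g$ are bounded. Placing one derivative on the kernel gives $|\nabla^2\tilde g| + |\nabla\prt_t\tilde g| \le C/\rho$. Since $\ub\cdot\n = 0$ on $\Gamma$, we have $\tilde g\nabla\rho = \ub + O(\rho)$.

Let $\Theta(s) = \int_s^\infty(r - s)\vartheta(r)\,dr$. Then $\Theta(0) = 0$, $\Theta'(0) = 1$, $\Theta'' = \vartheta$, and $\Theta = 0$ on $[K,\infty)$. Define
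\[
 z = \dv\big(\nu\Theta(\rho/\nu)\tilde g\big) = \Theta'(\rho/\nu)\,\tilde g\nabla\rho + \nu\Theta(\rho/\nu)\dv\tilde g .
\]
This field is Lipschitz, divergence free, equal to $\ub$ on $\Gamma$, and zero outside $\Gamma_{K\nu}$. It satisfies
\begin{equation}\label{e:z}
 |z| + |\prt_tz| + \big|\prt_kz^i - \nu^{-1}\vartheta(\rho/\nu)\,\ub^i\prt_k\rho\big| \le C_\vartheta .
\end{equation}
In particular $\norm{z} + \norm{\prt_tz} \le C_\vartheta\nu^{1/2}$.

Let $w = u - \ub$ and write
\[
 \tfrac12\norm{w}^2 = \tfrac12\norm{u}^2 + \tfrac12\norm{\ub}^2 - (u,\ub - z) - (u,z).
\]
Use \eqref{e:EI} for the first term, the energy equality of $\ub$ for the second, and \eqref{e:Weak} with $\varphi = \ub - z$ for the third. With the Euler equations this gives
\[
 \tfrac12\norm{w(t)}^2 \le -\int_0^t(w\cdot\nabla\ub,w) + \int_0^t\big[(u\cdot\nabla z,u) - \nu(\nabla u,\nabla z)\big] + o(1).
\]
The $o(1)$ collects $\frac12\norm{w(0)}^2$, $\int(f - \fb,w)$, $\nu\int(\nabla u,\nabla\ub)$, and the pairings of $u$ and $f$ with $z$ and $\prt_tz$.

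By \eqref{e:z}, \eqref{e:PH}, and \eqref{e:Energy}, the second integral equals
\[
 -\frac1\nu\int_0^t\!\int_\Omega\vartheta(\rho/\nu)\,u_\n\,(u\cdot\ub) - S(t) + o(1).
\]
Since $\nu^{-1}|\vartheta(\rho/\nu)| \le [\vartheta]/\rho$, the first term here is at most
\[
 C[\vartheta]\int_0^T\norm{u/\rho}\,\norm{u_\n}_{\Gamma_{K\nu}} .
\]
Hardy's inequality, \eqref{e:Energy}, and Gr\"onwall's lemma now give \eqref{e:Kato}.

The first part of \eqref{e:S} follows from the Cauchy-Schwarz inequality and \eqref{e:Energy}. The second follows by integrating by parts, since $\Delta\rho$ and $\nabla\ub$ are bounded.
\end{proof}

Part (a) of the next theorem is the criterion of \cite{K07}, here for $\ub$ only $C^1$. Part (b) asks for boundedness rather than smallness, which is what allows the upper cutoff $b/\nu$.

\begin{theorem}\label{T:Bounded}
The limit \eqref{e:VV} holds if either
\begin{enumerate}
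\item[(a)] \eqref{K3} holds with $v = u$, or
\item[(b)] $\displaystyle\sup_{K>0}\ \limsup_{\nu\to0}\ \frac1\nu\int_0^T\norm{u_\n}_{\Gamma_{K\nu}}^2 < \infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), take a profile supported in $(0,c)$. The first term in \eqref{e:Kato} tends to zero. So does $S$, by the second part of \eqref{e:S} and the Cauchy-Schwarz inequality.

For (b), take $\vartheta(s) = N^{-1}\sum_{j=1}^N2^{-j}\vartheta_0(2^{-j}s)$. The terms have disjoint supports, so $[\vartheta] + \norm{\vartheta}_{L^2} \le C/N$. Lemma~\ref{L:Kato} gives $\limsup\sup_t\norm{u - \ub}^2 \le C/N$, and $N$ is arbitrary.
\end{proof}

\begin{cor}\label{C:LowBand}
Suppose that $\nu L \to 0$ and $\nu M \to b \in (0,\infty)$. If \eqref{K6} holds for $v = u^M - u^L$, then \eqref{e:VV} holds.
\end{cor}
\begin{proof}
For small $\nu$ we have $v(t) \in E_{2b/\nu}$. By Lemma~\ref{L:UC}(b) and \eqref{e:Energy}, $\nu^{-1}\int_0^T\norm{v_\n}^2_{\Gamma_{K\nu}} \to 0$ for every $K$. Write $u = u^L + v + (u - u^M)$. By Lemma~\ref{L:LowHigh}, the supremum in Theorem~\ref{T:Bounded}(b) is at most $C/b^2$.
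\end{proof}

\begin{theorem}\label{T:HighBand}
Let $d = 2$ and $L \le a/\nu$ for some $a > 0$. If \eqref{K6} holds for $v = u - u^L$, then \eqref{e:VV} holds.
\end{theorem}
\begin{proof}
Suppose not, and pass to a sequence along which $\sup_t\norm{u - \ub}$ stays away from zero. Extend $u$ and $f$ by zero to all times, and for $R \ge 4$ let
\[
 u_R(t) = \int\phi_R(s)\,u(t + \nu s)\,ds .
\]
Below, $\eta$ denotes a positive constant that may decrease from line to line. It does not depend on $R$, although how small $\nu$ must be does.

\smallskip
\emph{Step 1: the time-averaged flow does not vanish in the layer.}
Use Lemma~\ref{L:Kato} with $\vartheta(s) = \eps^{-1}\vartheta_0(s/\eps)$, $\eps < 1/4$. Then $[\vartheta] = [\vartheta_0]$, so by \eqref{e:PH} and \eqref{e:Energy} the first term in \eqref{e:Kato} is at most $C\eps$. Fix $\eps$ small enough. By \eqref{e:S} there are times $t_\nu \le T$ such that, with $g = \mathbf 1_{[0,t_\nu]}\ub$,
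\[
 \Big|\frac1\nu\iint\vartheta'(\rho/\nu)\,g\cdot u\Big| \ge \eta .
\]
Replacing $u$ by $u_R$ here is the same as replacing $g$ by $g_R$. This changes the integral by $o(1)$, because $\norm{g_R - g}_{L^2_tL^\infty_x} \le C(R\nu)^{1/2}$ and $\nu^{-1}\norm{u}_{L^2_tL^1(\Gamma_\nu)} \le C$. Hence
\begin{equation}\label{e:Mean}
 \frac1\nu\int_0^T\!\int_{\Gamma_{\nu/2}}|u_R| \ge \eta .
\end{equation}
On $\Sigma = (0,T)\times\Gamma$ define
\[
 G(t_0,x_0) = \nu^{-2}\int_{B(x_0,\nu)}|u_R(t_0,x)|\,dx .
\]
By \eqref{e:Avg} and \eqref{e:Mean}, $\int_\Sigma G \ge \eta$. Also $\int_\Sigma G^2 \le C\nu^{-1}\int_0^T\norm{u}_{\Gamma_\nu}^2 \le C$, with $C$ independent of $R$. So there is an $\eta_0 > 0$, independent of $R$, such that for small $\nu$,
\begin{equation}\label{e:Big}
 \big|\{G \ge \eta_0\}\big| \ge \eta_0 .
\end{equation}

\smallskip
\emph{Step 2: the choice of a point.}
For $p = (t_0,x_0) \in \Sigma$ let $Q(p,r) = (t_0 - r,t_0 + r)\times B(x_0,r)$ and
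\[
 \mathcal M(p) = \sup_{r>0}\frac{\nu}{r^2}\int_{Q(p,r)}\big(|\nabla u|^2 + e_a(u^L)\big).
\]
By \eqref{e:Energy} and \eqref{e:Density}, the density $\nu(|\nabla u|^2 + e_a(u^L))$ has bounded total mass. Since $|\Sigma\cap Q(p,r)| \le Cr^2$, the Vitali covering lemma gives $|\{\mathcal M > \Lambda\}| \le C/\Lambda$. Fix $\Lambda$ so that this is at most $\eta_0/2$. Then fix $R \ge 4$ so that
\begin{equation}\label{e:R}
 C_0\Lambda^{1/2}R^{-1/4} < \eta_0 .
\end{equation}

For $r > 0$ let
\[
 Z_r(p) = \nu^{-3}\int_{Q(p,r\nu)}\big(\nu|f|\,\mathbf 1_\Omega + |v_\n|^2\,\mathbf 1_{\Gamma_{c\nu}\setminus\Gamma_{c'\nu}}\big).
\]
By \eqref{e:Avg} and \eqref{K6},
\[
 \int_\Sigma Z_r \le C_r\nu^{1/2}\norm{f}_{L^1_tL^2_x} + \frac{C_r}\nu\int_0^T\norm{v_\n}^2_{\Gamma_{c\nu}\setminus\Gamma_{c'\nu}} \to 0 .
\]
The same limit holds for $r = r_\nu \to \infty$ slowly enough, and we may assume that $\nu r_\nu \to 0$. By \eqref{e:Big} and Chebyshev's inequality, there are points $p_\nu = (t_0,x_0)$ with $\nu r_\nu < t_0 < T - \nu r_\nu$ and
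\begin{equation}\label{e:Good}
 G(p_\nu) \ge \eta_0, \qquad \mathcal M(p_\nu) \le \Lambda, \qquad Z_{r_\nu}(p_\nu) \to 0 .
\end{equation}

\smallskip
\emph{Step 3: passage to the limit.}
Magnify $u$, $(\nu^2A)^ju^L$, and $\nu f$ at $x_0$, and rescale time by $t = t_0 + \nu s$. Call the results $U^\nu$, $W^{\nu,j}$, and $F^\nu$. The bound on $\mathcal M(p_\nu)$ says that for all $r$,
\[
 \int_{Q_r}\Big(|\nabla U^\nu|^2 + \sum_j(2a)^{-4j}|\nabla W^{\nu,j}|^2\Big) \le \Lambda r^2 .
\]
These fields vanish outside the magnified domain. By Poincar\'e's inequality, a subsequence of them converges weakly in $L^2_{loc}(\R;H^1_{loc}(\R^2))$ to fields $U$ and $W^{(j)}$. The field $U$ is $\Lambda$-admissible. The identity $\omega(Aw) = -\Delta\omega(w)$ passes to the limit, so $W = W^{(0)}$ is band-limited with $\mu = 4a^2$. The last part of \eqref{e:Good} shows that $U_2 = W_2$ for $c' < y < c$ and that $F^\nu \to 0$ in $L^1_{loc}(\{y > 0\})$.

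On any compact subset of $\{y > 0\}$ and for small $\nu$, the vorticity $\omega^\nu$ of $U^\nu$ satisfies
\[
 \prt_s\omega^\nu + \dv(U^\nu\omega^\nu) = \Delta\omega^\nu + \curl F^\nu .
\]
So for $\chi \in C_c^\infty(\{y > 0\})$ and a bounded interval $I$, the sequence $\chi\omega^\nu$ is bounded in $L^2(I;L^2)$, with time derivative bounded in $L^1(I;H^{-3})$. By \cite[Corollary 4]{Si}, such a sequence, having fixed compact support, is relatively compact in $L^2(I;H^{-1})$. As $U^\nu$ converges weakly in $L^2(I;H^1_{loc})$, we get $U^\nu\omega^\nu \to U\omega(U)$ in the sense of distributions. Thus $U$ satisfies \eqref{e:Vort}.

Finally, $\int\phi_R(s)U^\nu\,ds$ converges weakly in $H^1(B_1)$, hence strongly in $L^1(B_1)$. Its $L^1(B_1)$ norm is $G(p_\nu) \ge \eta_0$. So the left-hand side of \eqref{e:Decay} is at least $\eta_0$. In view of \eqref{e:R}, this contradicts Theorem~\ref{T:Liouville}.
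\end{proof}

We can now complete the proof of Theorem~\ref{T:Main}. If \eqref{e:VV} holds, then \eqref{e:EI} and the energy equality of $\ub$ give $\nu\int_0^T\norm{\nabla u}^2 \to 0$. Since $\norm{\nabla v} \le \norm{\nabla u}$, all six conditions follow from Corollary~\ref{C:Chain}.

Conversely, assume one of the conditions listed in the theorem. By Corollary~\ref{C:Chain}, \eqref{K6} holds for some $c' < c$. It is enough to prove \eqref{e:VV} along any sequence for which $\nu L \to a$ and $\nu M \to b$. By \eqref{e:LM}, $a < \infty$, $b > 0$, and either $a = 0$ or $b = \infty$. There are three cases.

If $b < \infty$, then $a = 0$ and Corollary~\ref{C:LowBand} applies.

If $b = \infty$ and $d = 2$, then \eqref{e:High} shows that \eqref{K6} also holds for $u - u^L$, and Theorem~\ref{T:HighBand} applies.

If $b = \infty$ and $d \ge 3$, then $a = 0$ and the assumed condition is one of \eqref{K1}--\eqref{K3}. By Corollary~\ref{C:Chain} and Lemma~\ref{L:LowHigh}, \eqref{K3} holds for $u$ with a smaller $c$, and Theorem~\ref{T:Bounded}(a) applies. \qed

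\section{Tangential frequencies in a disk}\label{S:Disk}

\noindent Let $\Omega$ be the unit disk. Let $\widetilde w^N$ be the field obtained by keeping, in the polar components of $w$, only the angular frequencies of size at most $N$. This is an orthogonal projection in $V$.

Three of the conditions in \cite[Theorem 2.4]{K09} concern $u - \widetilde u^N$ with $\nu N \to 0$. One measures its vorticity on all of $\Omega$. The other two measure its tangential derivatives in a layer much wider than $\nu$. The difficulty of confining the first to Kato's layer is discussed in \cite[Remark 5.1]{K09}. In fact all three can be confined to it.

\begin{cor}
If $\nu N \to 0$, then each of \eqref{K1}--\eqref{K6} with $v = u - \widetilde u^N$ is equivalent to \eqref{e:VV}.
\end{cor}
\begin{proof}
Necessity follows as before from $\norm{\nabla v} \le \norm{\nabla u}$. For sufficiency we use the observation of \cite{CW} that, by Parseval's identity and \eqref{e:PH},
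\[
 \norm{\nabla_\tau\widetilde u^N_\tau}_{\Gamma_{c\nu}} \le C(1 + N)\norm{\widetilde u^N}_{\Gamma_{c\nu}} \le C(1 + N)\nu\norm{\nabla u}.
\]
So $\widetilde u^N$ always satisfies \eqref{K4}, and by Lemma~\ref{L:Normal} it satisfies \eqref{K6} for all $c' < c$. If $v$ satisfies one of the six conditions, then by Corollary~\ref{C:Chain} it satisfies \eqref{K6} for some $c' < c$. Hence so does $u$, and Theorem~\ref{T:HighBand} with $L = 0$ applies.
\end{proof}

\section{Length scales and the remaining cases}

\noindent Suppose that \eqref{e:VV} fails. Theorem~\ref{T:Main} says that in any dimension the failure shows in the dissipation in Kato's layer even after all wavelengths shorter than $\nu/b$ have been filtered out, however small $b$ is. In the plane it also shows in the wavelengths shorter than $\nu/a$ alone, however large $a$ is. A planar failure therefore cannot be confined to a bounded range of multiples of $\nu$, in either direction.

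The first two requirements in \eqref{e:LM} mark the point at which the conditions become empty.

\begin{prop}\label{P:Sharp}
Let $v = u^M - u^L$ with $L \le M$. Whether or not \eqref{e:VV} holds, all of \eqref{K1}--\eqref{K6} hold if $\nu M \to 0$, and \eqref{K3} and \eqref{K6} hold if $\nu L \to \infty$.
\end{prop}
\begin{proof}
In the first case \eqref{e:Low} gives \eqref{K2}, which implies the rest. In the second use $\norm{v} \le \norm{u - u^L}$ and \eqref{e:High}.
\end{proof}

To extend the velocity criterion to even one such band would thus be to prove \eqref{e:VV} for all data. Up to subsequences, the only other bands not covered in the plane are those with $\nu L \to a$ and $\nu M \to b$, where $0 < a \le b < \infty$. We do not know whether a fixed band $(a/\nu,b/\nu]$ with $a < b$ decides the limit. The magnified flow would then have a gap in its spectrum but no highest frequency, and Lemma~\ref{L:Double} would not apply. A counterexample would in particular be a counterexample to \eqref{e:VV}.

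We also leave open whether part (i) of Theorem~\ref{T:Main} holds when $d \ge 3$. Both Lemma~\ref{L:Double} and Lemma~\ref{L:Analytic} use the dimension.

\appendix
\section{Analyticity of the magnified flow}

\noindent Our limit flows need not have locally bounded energy at each time, and we have no control on their pressure. We therefore prove the form of analyticity that we need.

\begin{lemma}\label{L:Analytic}
Let $\mathcal O \subset \R^2$ be open and $\psi \in L^2_{loc}(\R;H^2_{loc}(\mathcal O))$. Suppose that $U = \nabla^\perp\psi$ and $\omega = \Delta\psi$ satisfy \eqref{e:Vort} in $\R\times\mathcal O$. Then $\int\alpha(t)\psi(t,\cdot)\,dt$ is real analytic in $\mathcal O$ for every $\alpha \in C_c^\infty(\R)$.
\end{lemma}
\begin{proof}
\emph{Step 1: regularity.} All spaces in this step are local unless stated otherwise. Suppose that $b \in L^2_tH^1_x$ is divergence free and that $Z \in L^2_{t,x}$ solves $\prt_tZ + \dv(bZ) = \Delta Z$. By the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL}, the spatial mollifications of $Z$ solve the same equation up to an error that tends to zero in $L^1_{t,x}$. So for the convex Lipschitz function $\beta(s) = \sqrt{1 + s^2} - 1$,
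\begin{equation}\label{e:Ren}
 \prt_t\beta(Z) + \dv\big(b\,\beta(Z)\big) \le \Delta\beta(Z).
\end{equation}

Take $Z = \omega$ and $b = U$, and test \eqref{e:Ren} with a spatial cutoff. Since $|U||\omega| \in L^1_{t,x}$, we find that $\omega \in L^\infty_tL^1_x$. By interpolation, $\omega \in L^4_tL^{4/3}_x$. Locally $U$ is the Biot-Savart velocity of a cutoff of $\omega$ plus a harmonic field. Therefore $U \in L^4_{t,x} + L^2_tL^\infty_x$.

Let $\chi \in C_c^\infty(\R\times\mathcal O)$, and let $b = \nabla^\perp(\chi_1\psi)$, where the cutoff $\chi_1$ equals $1$ near the support of $\chi$. On $\R\times\R^2$ the function $Y = \chi\omega$ solves
\[
 \prt_tY + \dv(bY) - \Delta Y = \omega\,(\prt_t\chi + U\cdot\nabla\chi + \Delta\chi) - 2\dv(\omega\nabla\chi).
\]
The right-hand side is compactly supported and lies in $L^1_tL^2_x + L^{4/3}_{t,x} + L^2_tH^{-1}_x$. It is thus a bounded functional on $\mathcal E = L^\infty(I;L^2(\R^2))\cap L^2(I;H^1(\R^2))$, which embeds in $L^4(I\times\R^2)$, for any bounded interval $I$. The energy estimate for this linear equation does not involve $b$. Smoothing $b$ and the right-hand side and passing to the limit, we obtain a solution $Y' \in \mathcal E$ that vanishes at early times.

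Apply \eqref{e:Ren} to $Z = Y - Y' \in L^2(I\times\R^2)$. Since $\beta(Z) \le Z^2$ and $b$ has compact support, $\int_{\R^2}\beta(Z)$ is nonincreasing. It starts at zero, so $Y = Y'$. We conclude that, locally,
\[
 \omega \in L^\infty_tL^2_x\cap L^2_tH^1_x, \quad \psi \in L^2_tH^3_x, \quad U \in L^2_tL^\infty_x, \quad \prt_t\omega \in L^2_tH^{-1}_x .
\]

\smallskip
\emph{Step 2: analyticity.} Let $I = (t_0,t_1)$ contain the support of $\alpha$, and let $B$ be a disk with center $\xi_0$ and closure in $\mathcal O$. Choose $\chi \in C_c^\infty(I\times B)$ equal to $1$ near $\operatorname{supp}\alpha\times\{\xi_0\}$. For small $\zeta \in \R^2$, the map $\Phi_\zeta(t,\xi) = \xi + \chi(t,\xi)\zeta$ is a diffeomorphism of $B$ for each $t$. Let $D = (\nabla\Phi_\zeta)^{-T}\nabla$, whose coefficients are smooth and depend analytically on $\zeta$. The compositions $\omega^\zeta = \omega\circ\Phi_\zeta$ and $\psi^\zeta = \psi\circ\Phi_\zeta$ satisfy
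\begin{equation}\label{e:Deformed}
\begin{gathered}
 \prt_t\omega^\zeta - \prt_t\chi\,\zeta\cdot D\omega^\zeta + D\cdot(\omega^\zeta D^\perp\psi^\zeta) - D\cdot D\omega^\zeta = 0,\\
 D\cdot D\psi^\zeta - \omega^\zeta = 0 .
\end{gathered}
\end{equation}
Define
\begin{align*}
 X_1 &= \{w \in L^2(I;H^1_0(B)) : \prt_tw \in L^2(I;H^{-1}(B)),\ w(t_0) = 0\},\\
 X_2 &= L^2(I;H^3(B)\cap H^1_0(B)).
\end{align*}
Let $\mathcal F(\zeta,w,q)$ be the pair of left-hand sides in \eqref{e:Deformed}, evaluated at $(\omega + w,\psi + q)$ in place of $(\omega^\zeta,\psi^\zeta)$. We have $X_1 \subset L^\infty(I;L^2)$ and $\nabla X_2 \subset L^2(I;L^\infty)$. So $\mathcal F$ is an analytic map from a neighborhood of $0$ in $\R^2\times X_1\times X_2$ to $L^2(I;H^{-1})\times L^2(I;H^1)$. It vanishes at $0$, and its derivative there in $(w,q)$ is
\[
 (w,q) \mapsto \big(\prt_tw - \Delta w + \dv(Uw + \omega\nabla^\perp q),\ \Delta q - w\big).
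\]

This map is an isomorphism. Indeed, solving the second equation for $q$ leaves a heat equation for $w$ with data in $L^2(I;H^{-1})$, perturbed by the divergence of $Uw + \omega\nabla^\perp\Delta^{-1}w$. Here $\Delta^{-1}$ is the inverse of the Dirichlet Laplacian on $B$. The $L^2(B)$ norm of this field is at most
\[
 C\big(\norm{U(t)}_{L^\infty(B)} + \norm{\omega(t)}_{H^1(B)}\big)\norm{w(t)}_B,
\]
and the factor in parentheses is in $L^2(I)$. The Galerkin method and Gr\"onwall's lemma therefore give a unique solution in $X_1$.

By the analytic implicit function theorem, the zeros of $\mathcal F$ near $0$ form the graph of an analytic function of $\zeta$. The pair $(\omega^\zeta - \omega,\psi^\zeta - \psi)$ gives a zero of $\mathcal F$ and has compact support in $I\times B$. It tends to $0$ in $X_1\times X_2$ as $\zeta \to 0$, by Step 1 and the strong continuity of composition with $\Phi_\zeta$. So $\zeta \mapsto \psi^\zeta$ is analytic near $0$ with values in $L^2(I;H^3(B))$. Hence
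\[
 \zeta \mapsto \int\alpha(t)\,\psi^\zeta(t,\xi_0)\,dt = \int\alpha(t)\,\psi(t,\xi_0 + \zeta)\,dt
\]
is analytic near $0$, as claimed.
\end{proof}

\end{document}
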